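# Rectangular Layouts by a Single Induction

Claude

*Autonomous unpublished manuscript*

## Abstract

Buchsbaum, Gansner, Procopiuc, and Venkatasubramanian proved that a graph is a contact graph of isothetic rectangles exactly when it has a plane embedding with no filled triangle, and that a layout of area $O(n^2)$ can then be found in $O(n)$ time. We give a short direct proof. Its core is one induction, which always acts at the second vertex of a boundary path and places the rectangles as it goes. It needs no theorem on rectangular duals, no canonical ordering, and no edge labeling. Read as a recursive procedure, the same induction runs in linear time.

## 1 Introduction

A *rectangular layout* represents the vertices of a graph by non-overlapping rectangles, so that adjacent vertices are those whose rectangles share a piece of boundary. Such layouts occur in floorplanning, architecture, and cartography. Three rectangles that touch pairwise cannot surround a fourth. The central theorem of Buchsbaum et al. [4] says that, apart from planarity, this is the only obstruction, and that layouts of quadratic area can be built in linear time. This paper gives a simpler proof of that theorem.

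### 1.1 Relationship to Prior Work

The proof in [4] passes through *rectangular duals*, which are layouts without gaps. It augments the graph to a 4-connected triangulation, obtains existence from theorems of Ungar [16] and Thomassen [15], and calls He's algorithm [10] for the time and area bounds. The geometric difficulty lies in those cited results.

Rectangular duals have been constructed in many ways. Koźmiński and Kinnen [13] characterized the graphs that have them. Bhasker and Sahni [1] gave a linear-time algorithm that works inward from one side and builds an auxiliary digraph. He [10] and Kant and He [12] first compute a regular edge labeling and then turn it into coordinates. Felsner [6] surveys the approaches based on orientations.

The simplest proof we know, and the closest to ours, is that of Biedl and Derka [2]. They peel a triangulated disk while keeping its boundary chordless, and they stack rectangles in layers along the resulting $(3,1)$-canonical ordering. To find each step, they order the centers of the *2-legs* (paths of length two across the disk) by dominance, choose a minimal center, and distinguish basic from complex 2-legs. They state that suitable data structures give linear time, and omit the details.

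We keep their geometric invariant, a chordless path lined up along one side of a box, but we eliminate the search. We always remove the second vertex of the path. If a 2-leg is in the way, the region under it is a smaller instance of the same problem, and we recurse on it. Cutting a disk at a vertex's farthest boundary neighbor is an old device, in the tradition of Whitney [17]; Gonçalves, Isenmann, and Pennarun [8] use a related decomposition for L-shapes. Adding dummy vertices and later turning them into gaps is taken from [4].

### 1.2 Our Results

We prove the following statement, which combines Corollary 3.5 and Theorem 4.1 of [4] with the matching lower bound given there.

**Theorem 1.1.** *Let $G$ be a graph with $n$ vertices.*

1. *$G$ has a rectangular layout if and only if it has a plane embedding with no filled triangle.*
2. *In $O(n)$ time one can decide whether $G$ has a layout and, if so, construct one on the integer grid with width and height at most $2n-1$.*
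3. *There is an infinite family of graphs that have layouts, all of area $\Omega(n^2)$.*

The only algorithms we import are the standard ones for planarity testing, finding blocks, and listing triangles. They serve only to find the embedding. The results of [4] on trees and on NP-hardness are separate and are not treated here.

**Paper Outline.** Section 2 fixes terminology. Section 3 proves the characterization, with the induction in Lemma 3.2. Section 4 gives the time and area bounds, and Section 5 concludes.

## 2 Definitions

Graphs are simple. Rectangles are closed and axis-parallel, with positive width and height. Two rectangles *touch* if their boundaries share a segment of positive length.

**Definition 2.1 (Rectangular Layout).** A *layout* of $G$ assigns a rectangle $R(v)$ to each vertex $v$, so that the interiors are pairwise disjoint and $R(u)$ touches $R(v)$ if and only if $uv$ is an edge.

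These are the *strong* layouts of [4]. The *width*, *height*, and *area* of a layout with integer coordinates are those of its bounding box. Deleting rectangles from a layout gives a layout of an induced subgraph.

Components can be embedded, or laid out, side by side, and a single vertex is a unit square. We therefore assume that $G$ is connected and $n\ge2$.

A triangle of a plane graph is *filled* if some vertex lies in its interior. Thus no triangle is filled exactly when every triangle bounds an inner face. A path or cycle is *induced* if no edge joins two of its nonconsecutive vertices.

**Definition 2.2 (Tent).** A *tent* with *peak* $t$ and *base* $v_0,\dots,v_k$, where $k\ge1$, is a plane graph such that

- the outer face is bounded by the simple cycle $t,v_0,\dots,v_k$;
- all inner faces are triangles, and no triangle is filled;
- the base is an induced path.

The peak may be adjacent to any of the base vertices. The second condition is inherited by the subgraph on and inside any simple cycle. To see that such a subgraph is a tent, we need only check that its base is induced.

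## 3 Characterizing Rectangular Layouts

### 3.1 Necessity

We begin with the easy direction, by a standard argument.

**Lemma 3.1.** *If $G$ has a layout, then it has a plane embedding with no filled triangle in which each edge $uv$ is drawn within $R(u)\cup R(v)$.*

**Proof.** Put each vertex at the center of its rectangle. Draw $uv$ as two straight segments that meet at the midpoint of $R(u)\cap R(v)$. This midpoint lies in no third rectangle, so no edges cross.

The three rectangles of a triangle intersect pairwise. So do their projections on each axis, and hence the rectangles have a common point $p$. Let $q$ be the center of any other rectangle. The ray that starts at $q$ and points away from $p$ misses all three rectangles, since a convex set containing $p$ and a point of the ray would contain $q$. So $q$ lies outside the triangle. ∎

### 3.2 The Induction

**Lemma 3.2.** *Let $D$ be a tent with peak $t$ and base $v_0,\dots,v_k$. For any $x_0<\dots<x_{k+1}$ and $y<y'$, the graph $D-t$ has a layout that tiles the box $[x_0,x_{k+1}]\times[y,y']$ and in which*

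1. *the bottom side of $R(v_i)$ is $[x_i,x_{i+1}]\times\{y\}$, for $0\le i\le k$;*
2. *$R(v)$ reaches the top of the box if and only if $v$ is adjacent to $t$.*

Call the part of the box above $[x_i,x_{i+1}]$ the *column* of $v_i$. The two conditions imply that $v_0$ and $v_k$ fill their columns.

**Proof.** We use induction on the number of vertices.

*Case 1: $v_1$ is adjacent to $t$.* Then $tv_0v_1$ is a face, so $v_0$ has no neighbors besides $t$ and $v_1$. Give $v_0$ its column. If $k=1$, give $v_1$ its column too. Otherwise $D-v_0$ is a tent with base $v_1,\dots,v_k$, and induction fills the rest of the box. In both situations $v_1$ fills its column, so $R(v_0)$ touches only $R(v_1)$.

*Case 2: $v_1$ is not adjacent to $t$.* Then $k\ge2$. List the neighbors of $v_1$ in rotation order as
$$v_0=u_0,\ u_1,\ \dots,\ u_m,\ v_2 .$$
Consecutive vertices of this list are adjacent. Since the base is induced, $m\ge1$ and $u_1,\dots,u_m$ are inner vertices.

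Let $u_a$ be the first of $u_1,\dots,u_m$ that has a neighbor among $v_2,\dots,v_k$. It exists because $u_m$ is adjacent to $v_2$. Let $v_j$ be the last base neighbor of $u_a$. Cutting along the path $v_1u_av_j$ divides $D$ into the faces $v_1u_{i-1}u_i$ for $1\le i\le a$, and two disks:

- $D_1$, with peak $u_a$ and base $v_1,\dots,v_j$;
- $D_2$, with peak $t$ and base $v_0,u_1,\dots,u_a,v_j,\dots,v_k$.

The disks share only the edge $u_av_j$ and its ends. The only edges of $D$ in neither disk are $v_1u_i$ for $0\le i<a$.

Both disks are tents. The base of $D_1$ is part of the old base. For the base of $D_2$, an edge between nonconsecutive vertices of $u_0,\dots,u_a$ would form a filled triangle with $v_1$. Every other chord is excluded by the choice of $a$, the choice of $j$, or the fact that the old base is induced. Both tents are smaller than $D$.

Choose $y^*$ with $y<y^*<y'$, and choose $x_1=s_1<\dots<s_a<x_2$. The line at height $y^*$ splits the box into two slabs, which we fill as in Figure 1.

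- In the lower slab, lay out $D_1-u_a$ by induction, with breakpoints $x_1,\dots,x_{j+1}$. Give $v_0$ and $v_{j+1},\dots,v_k$ their columns in this slab.
- In the upper slab, lay out $D_2-t$ by induction, with breakpoints $x_0,s_1,\dots,s_a,x_j,\dots,x_{k+1}$.

Each of $v_0,v_j,\dots,v_k$ now has a full lower column and an upper rectangle over the same interval. Merge the two.

```
y'  +---------------------------------------------+
    |              layout of D2 - t               |
    | v0 | u1 | u2 |        u3        | vj |  ... |
y*  |    +----+----+---+--------------+    |      |
    | v0 |     v1      |  rest of D1  | vj |  ... |
y   +----+-------------+--------------+----+------+
    x0   x1            x2             xj
```
*Figure 1: Case 2 with $a=3$.*

The contacts are the following.

- In the upper slab, they are the edges of $D_2-t$.
- In the lower slab, $v_1$ and $v_j$ fill their columns. So the contacts are the edges of $D_1-u_a$, the edge $v_0v_1$, and the base edges from $v_j$ to $v_k$.
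- Across the line, $v_1$ touches $u_1,\dots,u_a$ over $[x_1,x_2]$. Over $[x_2,x_j]$, condition 2 for $D_1$ shows that $u_a$ touches exactly its neighbors in $D_1$ other than $v_1$ and $v_j$. The rest of the line runs through merged rectangles.

Together these are exactly the edges of $D-t$. Condition 1 holds in the lower slab. Condition 2 is inherited from $D_2$, which contains every edge at $t$. ∎

### 3.3 Sufficiency

It remains to put an arbitrary graph inside a tent. A ring-and-hub filling of the faces does this in one pass, with no separate treatment of cut vertices or chords.

**Lemma 3.3.** *Given a connected plane graph $G$ with no filled triangle, one can construct in $O(n)$ time a tent $H$ with $O(n)$ vertices and peak $t$ such that $G$ is an induced subgraph of $H-t$.*

**Proof.** Leave the triangular inner faces alone. Treat every other face, including the outer one, as follows. Let $w_1,\dots,w_\ell$ be its boundary walk, with $\ell\ge2$ and indices taken modulo $\ell$. Within the face, draw a new cycle $p_1q_1\cdots p_\ell q_\ell$ alongside the walk. Join $p_i$ to $w_i$, and join $q_i$ to $w_i$ and $w_{i+1}$. On the other side of the new cycle, add a hub $h$ joined to all its vertices.

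All faces are now triangles. The neighbors of $h$, $p_i$, and $q_i$ form, in rotation order, the cycles
$$(p_1,q_1,\dots,p_\ell,q_\ell),\qquad (w_i,q_i,h,q_{i-1}),\qquad (w_i,w_{i+1},p_{i+1},h,p_i).$$
These cycles are induced, because $2\ell\ge4$ and $w_i\ne w_{i+1}$. Hence every triangle through a new vertex bounds a face. Every other triangle belongs to $G$ and still bounds an inner face.

Delete the hub placed in the outer face of $G$, and call the result $H$. Its outer boundary is an induced cycle of at least four new vertices, and none of its triangles is filled. Take any vertex of that cycle as the peak and the others as the base. No edge was added between vertices of $G$. The boundary walks have total length $O(n)$, which bounds the size and the time. ∎

**Corollary 3.4.** *A graph has a layout if and only if it has a plane embedding with no filled triangle.*

**Proof.** One direction is Lemma 3.1. For the other, apply Lemma 3.2 to the tent of Lemma 3.3 and delete the rectangles of the new vertices. ∎

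## 4 Layouts for General Graphs

The proof above is an algorithm as soon as an embedding is available.

**Lemma 4.1.** *In $O(n)$ time one can find a plane embedding of $G$ with no filled triangle, or report that none exists.*

Buchsbaum et al. take this step from Biedl, Kant, and Kaufmann [3]. It does not involve rectangles. For completeness, Appendix A reduces it to planarity testing.

**Theorem 4.2.** *In $O(n)$ time one can construct a layout of $G$ with width and height at most $2n-1$, or report that $G$ has no layout.*

**Proof.** Apply Lemma 4.1. If it fails, there is no layout, by Lemma 3.1. Otherwise build the tent $H$ and run the recursion of Lemma 3.2 on it, treating $D_1$ before $D_2$.

*The calls.* Each call uses up at least one inner face and passes disjoint sets of the remaining faces to its subcalls. So there are $O(n)$ calls. We store $H$ once, as a rotation system, and specify a tent by its peak and a linked list of its base edges. Case 1 holds exactly when $t$ is the third vertex of the inner face at $v_0v_1$. In Case 2, once $u_a$ and $v_j$ are known, the two new bases are formed by $O(a)$ pointer changes.

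*Finding $u_a$ and $v_j$.* Mark each vertex when it first joins a base. At the start of a call on $D$, the base of $D$ is marked and its inner vertices are not. Scan the neighbors of $u_1,u_2,\dots$ in turn, until some $u_a$ has a marked neighbor other than $t$, $v_0$, and $v_1$. By planarity, the base neighbors of $u_a$ occur around it in the same cyclic order as along the base, so this scan also identifies $v_j$. The scanned vertices $u_1,\dots,u_a$ now join a base and are never inner vertices again. Each adjacency list is therefore scanned at most once, for a total of $O(n)$ time.

*Recording the rectangles.* The left, right, and bottom coordinates of a vertex are fixed when it first joins a base. Only its top can change. Case 1 records $y'$ as the top of $v_0$, and also of $v_1$ if $k=1$. Upper slabs are treated after lower ones, so the last value recorded is the correct one. Columns and merges thus need no explicit work.

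*Coordinates.* Whether a set of rectangles is a layout depends only on the order of the coordinates on each axis. Keep these two orders as linked lists. In Case 2, insert $y^*$ immediately after $y$, and insert $s_2,\dots,s_a$ immediately after $x_1$. At the end, discard the rectangles of vertices outside $G$, remove the unused coordinates, and number each list $0,1,2,\dots$. At most $2n$ entries remain in each list. ∎

### 4.1 General Lower Bound

The quadratic bound is optimal, by the nested-cycles argument familiar from straight-line drawing [7]. Let $G_k$ be the Cartesian product of a 4-cycle with a path on $2k-1$ vertices, where $k\ge2$. It consists of 4-cycles $C_1,\dots,C_{2k-1}$, each matched to the next. It has $n=8k-4$ vertices and is planar and triangle-free, so it has a layout.

**Theorem 4.3.** *Every layout of $G_k$ on the integer grid has area at least $k^2>n^2/64$.*

**Proof.** Take the embedding of Lemma 3.1. For $1<i<2k-1$, the cycles before $C_i$ induce a connected subgraph, and so do those after it. These two subgraphs lie on opposite sides of $C_i$. Otherwise, contracting each to a vertex and adding a vertex joined to $C_i$ on the empty side would give a plane graph containing $K_{3,3}$.

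By symmetry, assume that the cycles before $C_k$ lie inside it. For $1<i<k$, the cycle $C_k$ is then outside $C_i$, so the cycles before $C_i$ are inside $C_i$. Thus $C_1,\dots,C_k$ are nested.

Choose a point inside $C_1$ with neither coordinate an integer. The horizontal line through it meets all $k$ cycles, so it passes through the interiors of $k$ distinct rectangles. Hence the width is at least $k$. The vertical line gives the same bound for the height. ∎

Corollary 3.4 and Theorems 4.2 and 4.3 prove Theorem 1.1.

## 5 Conclusion

The characterization and the linear-time construction both follow from one decomposition: removing the second base vertex of a tent either shortens the problem trivially or leaves two smaller tents, whose layouts stack. The construction makes no attempt to minimize area. That problem is NP-hard [4], and it would be interesting to know whether the same decomposition helps to approximate it.

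## Appendix A: Proof of Lemma 4.1

We use three standard linear-time algorithms: testing planarity and returning an embedding [11, 14], finding the blocks by depth-first search, and listing all triangles of a planar graph [5]. In particular, a planar graph has $O(n)$ triangles. The reduction follows the idea of testing planarity of a 2-complex through a subdivision, as in Gross and Rosen [9].

Reject $G$ if it is not planar. Otherwise work on the sphere. We seek an embedding in which each triangle bounds a designated face, its *cap*, and some face is *free*, meaning not a cap. Making a free face the outer face leaves no triangle filled. Conversely, in a plane embedding with no filled triangle, the interiors of the triangles serve as caps and the outer face is free.

*Embedding a block.* For each block $B$, form $B^+$ as follows. Subdivide every edge once. For each triangle of $B$, add a vertex joined to the six vertices of the subdivided triangle. If $G$ has the desired embedding, then $B^+$ is planar, so we reject if it is not.

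Otherwise an embedding of $B^+$ induces one of $B$. The six spokes added for a triangle $T$ divide one side of $T$ into six regions, each with only one vertex of $B$ on its boundary. A vertex of $B$ inside such a region would be separated by that one vertex from the other corners of $T$, which is impossible in a block. So this side of $T$ is a face of $B$, and we take it as the cap. The caps are therefore the faces of length three, except that only one of the two counts when $B$ is itself a triangle.

*Joining the blocks.* If $G$ has the desired embedding, then every block $B$ has a free face. Moreover, each cut vertex $v$ of $G$ in $B$ lies on a free face of $B$, since an edge at $v$ from another block cannot enter a cap. Neither condition depends on the embedding of $B$: a vertex $v$ lies on a free face exactly when it belongs to fewer than $\deg_B(v)$ triangles of $B$. So we reject if either condition fails for the embeddings just found.

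Otherwise add the blocks one at a time, each sharing one cut vertex with the part already assembled. At that vertex, splice the two rotations at angles that belong to free faces. This merges two free faces into one free face and leaves all caps intact. Every triangle lies in a single block, so the final embedding is as required.

The graphs $B^+$ have total size $O(n)$, and each splice takes constant time. ∎
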